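\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[On $\kappa$-pseudocompactness and tightness]{On $\kappa$-pseudocompactness and tightness of small subspaces of function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tychonoff space is \textit{$\kappa$-pseudocompact} when all of its continuous images in $\RR^\kappa$ are compact. Answering a question of Arhangel'skii, Krupski showed that this property is preserved by uniform homeomorphisms of the function spaces $C_p(X)$. We give a short, elementary and self-contained proof of his theorem. It rests on the observation that a pseudocompact space $X$ is $\kappa$-pseudocompact exactly when all subspaces of $C_p(X)$ of cardinality at most $\kappa$ have countable tightness.
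\end{abstract}

\maketitle

\section{Introduction}

All spaces below are Tychonoff, $\kappa$ is an infinite cardinal and $\NN=\{1,2,\ldots\}$. We write $C_p(X)$ for the set of continuous functions from $X$ to $\RR$, with the topology of pointwise convergence. If all these functions are bounded, then $X$ is \textit{pseudocompact}. Following Kennison \cite{Ke}, we call $X$ \textit{$\kappa$-pseudocompact} if $h(X)$ is compact whenever $h:X\to\RR^\kappa$ is continuous. Such a space is pseudocompact, because $\RR$ embeds in $\RR^\kappa$.

Uspenski\u{\i} \cite{U} showed that uniform homeomorphisms of function spaces preserve pseudocompactness and compactness. Arhangel'skii \cite[Question 13]{Ar2} raised the corresponding problem for $\kappa$-pseudocompactness, and it was settled by Krupski \cite[Theorem 1.1]{Kr}. Our purpose is to give a simpler proof of his result:

\begin{thrm}[Krupski]\label{main}
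Let $\kappa$ be an infinite cardinal and suppose that there is a uniform homeomorphism of $C_p(X)$ onto $C_p(Y)$. If one of the spaces $X$, $Y$ is $\kappa$-pseudocompact, then so is the other.
\end{thrm}

Here a map $\varphi$ from a subset of $C_p(X)$ to $C_p(Y)$ is \textit{uniformly continuous} if to every neighborhood $U$ of $0$ in $C_p(Y)$ there corresponds a neighborhood $V$ of $0$ in $C_p(X)$ with $\varphi(f)-\varphi(g)\in U$ whenever $f-g\in V$. A \textit{uniform homeomorphism} is a uniformly continuous bijection with a uniformly continuous inverse.

The only earlier proof of Theorem \ref{main} known to us is the one in \cite{Kr}. It extends Gul'ko's supports \cite{G} to the \v{C}ech--Stone compactifications, uses them to carry intersections of $\kappa$ open sets from $\beta X$ to $\beta Y$, and concludes by Retta's description of $\kappa$-pseudocompactness \cite{Re}. Supports are also a main tool in the recent work of Krupski and Valov \cite{KV} on spaces of bounded functions.

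We use neither supports nor compactifications. Instead of analyzing the homeomorphism, we read $\kappa$-pseudocompactness directly from the uniform space $C_p(X)$. The model for this is the classical treatment of compactness, which combines two theorems. A set $A\subseteq C_p(X)$ is \textit{totally bounded} if for each neighborhood $V$ of $0$ there is a finite $E\subseteq A$ with $A\subseteq E+V$. A countable union of such sets is \textit{$\sigma$-totally bounded}. The first theorem comes from \cite{U}.

\begin{thrm}[Uspenski\u{\i}]\label{Usp}
A space $X$ is pseudocompact if and only if $C_p(X)$ is $\sigma$-totally bounded.
\end{thrm}

A space has \textit{countable tightness} if each point in the closure of a set $A$ is in the closure of a countable subset of $A$. For the second theorem, see \cite[Theorem II.1.1]{Ar1}.

\begin{thrm}[Arhangel'skii, Pytkeev]\label{AP}
The space $C_p(X)$ has countable tightness if and only if all finite powers of $X$ are Lindel\"of.
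\end{thrm}

Since pseudocompact Lindel\"of spaces are compact, it follows that $X$ is compact precisely when $C_p(X)$ is $\sigma$-totally bounded and has countable tightness. Our observation is that if countable tightness is required only of subspaces of cardinality at most $\kappa$, then the same two conditions describe $\kappa$-pseudocompactness. The two lemmas that show this are adaptations of the standard arguments for the two halves of Theorem \ref{AP}. That theorem itself is not used, and we include the known short proof of Theorem \ref{Usp}, so the proof of Theorem \ref{main} depends on none of the cited papers.

\section{Results}

Consider the following property of a space $Z$:
\begin{itemize}
\item[$(T_\kappa)$] if $A\subseteq Z$, $|A|\leq\kappa$ and $z\in\overline{A}$, then $z\in\overline{B}$ for some countable $B\subseteq A$.
\end{itemize}
Equivalently, all subspaces of $Z$ of cardinality at most $\kappa$ have countable tightness. The covering argument in our first lemma is usually attributed to Kaplansky.

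\begin{lemma}\label{necessity}
If $X$ is $\kappa$-pseudocompact, then $C_p(X)$ satisfies $(T_\kappa)$.
\end{lemma}

\begin{proof}
Let $A\subseteq C_p(X)$, $|A|\leq\kappa$ and $f\in\overline{A}$. The map
$$h:X\to\RR^A,\qquad h(x)=\bigl(g(x)-f(x)\bigr)_{g\in A},$$
is continuous and $\RR^A$ embeds in $\RR^\kappa$, so $K=h(X)$ is compact. For $g\in A$ and $n\in\NN$ put
$$U_{g,n}=\{z\in K:|z_g|<1/n\}.$$
Fix $n$. Since $f\in\overline{A}$, for any $x_1,\ldots,x_n\in X$ there is $g\in A$ with
\begin{equation}\label{approx}
|g(x_i)-f(x_i)|<1/n\quad\text{for } i=1,\ldots,n.
\end{equation}
This says that the open sets $(U_{g,n})^n$, $g\in A$, cover the compact space $K^n$. Passing to a finite subcover, we find a finite set $B_n\subseteq A$ from which $g$ in \eqref{approx} can always be chosen.

Every neighborhood of $f$ contains one of the form \eqref{approx}, for some $n$ and some points $x_1,\ldots,x_n$, not necessarily distinct. Hence $f$ is in the closure of the countable set $\bigcup_n B_n$.
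\end{proof}

For pseudocompact spaces the converse holds.

\begin{lemma}\label{sufficiency}
If $X$ is pseudocompact and $C_p(X)$ satisfies $(T_\kappa)$, then $X$ is $\kappa$-pseudocompact.
\end{lemma}

\begin{proof}
Let $h:X\to\RR^\kappa$ be continuous. Each coordinate of $h$ is bounded, so $h(X)$ lies in a product of compact intervals. It therefore suffices to show that $h(X)$ is closed.

Fix $p\in\RR^\kappa\setminus h(X)$. For a finite set $F\subseteq\kappa$ and $n\in\NN$ let
$$u_{F,n}(z)=\min\Bigl\{1,\;n\sum_{\alpha\in F}|z_\alpha-p_\alpha|\Bigr\},\qquad z\in\RR^\kappa.$$
These are at most $\kappa$ continuous functions from $\RR^\kappa$ to $[0,1]$, all vanishing at $p$. If $S\subseteq X$ is finite, then one of them equals $1$ on $h(S)$: choose $F$ so that each point of $h(S)$ differs from $p$ at a coordinate in $F$, and then take $n$ large. Thus the constant function $1$ is in the closure of the set of all $u_{F,n}\circ h$ in $C_p(X)$.

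By $(T_\kappa)$, we can select $v_1,v_2,\ldots$ among the functions $u_{F,n}$ so that $1$ is in the closure of $\{v_k\circ h:k\in\NN\}$. In particular, for each $x\in X$ some $v_k(h(x))$ is positive. The continuous function
$$v=\sum_{k=1}^\infty 2^{-k}v_k$$
is therefore positive on $h(X)$, while $v(p)=0$. As $X$ is pseudocompact, $1/(v\circ h)$ is bounded, so $v\geq\varepsilon$ on $h(X)$ for some $\varepsilon>0$. Now $\{z\in\RR^\kappa:v(z)<\varepsilon\}$ is a neighborhood of $p$ that misses $h(X)$.
\end{proof}

For completeness, we recall why Uspenski\u{\i}'s theorem is true.

\begin{proof}[Proof of Theorem \ref{Usp}]
A set $A\subseteq C_p(X)$ is totally bounded if and only if $\{g(x):g\in A\}$ is bounded for every $x\in X$. Indeed, a basic neighborhood of $0$ involves only finitely many points of $X$, and in $\RR^n$ total boundedness is the same as boundedness. So if $X$ is pseudocompact, then $C_p(X)$ is the union of the totally bounded sets $\{g\in C_p(X):|g|\leq n\}$, $n\in\NN$.

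If $X$ is not pseudocompact, there are $f\in C_p(X)$ and points $x_n\in X$ with $f(x_{n+1})>f(x_n)+1$ for all $n\in\NN$. Given totally bounded sets $A_1,A_2,\ldots$ in $C_p(X)$, pick $c_n\in\RR$ such that $g(x_n)<c_n$ for all $g\in A_n$. Linear interpolation gives a continuous $w:\RR\to\RR$ with $w(f(x_n))=c_n$ for all $n$. Then $w\circ f\in C_p(X)$ belongs to no $A_n$.
\end{proof}

Lemmas \ref{necessity} and \ref{sufficiency} and Theorem \ref{Usp} together give the announced characterization.

\begin{prop}\label{char}
A space $X$ is $\kappa$-pseudocompact if and only if $C_p(X)$ is $\sigma$-totally bounded and satisfies $(T_\kappa)$.
\end{prop}

The main theorem follows at once.

\begin{proof}[Proof of Theorem \ref{main}]
Homeomorphisms preserve $(T_\kappa)$, and uniformly continuous maps send totally bounded sets to totally bounded sets. Hence, if one of the spaces $C_p(X)$, $C_p(Y)$ satisfies both conditions of Proposition \ref{char}, so does the other.
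\end{proof}

\begin{rem}
Both conditions of Proposition \ref{char} pass to subspaces, so the argument proves more. Let $Y$ be $\kappa$-pseudocompact. Then $X$ is $\kappa$-pseudocompact in each of the following cases:
\begin{itemize}
\item[(a)] $C_p(X)$ is uniformly homeomorphic to a subspace of $C_p(Y)$;
\item[(b)] $X$ is pseudocompact and $C_p(X)$ is homeomorphic to a subspace of $C_p(Y)$.
\end{itemize}
Case (b) needs only Lemmas \ref{necessity} and \ref{sufficiency}. Pseudocompactness of $X$ cannot be dropped there, since $C_p(\RR)$ and $C_p([0,1])$ are homeomorphic by a theorem of Gul'ko and Khmyleva \cite{GK}.
\end{rem}

\end{document}
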